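\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Fast sets of bumps on the circle]{Irreducible fast sets of bumps on the circle are classified by their cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of one-bump homeomorphisms of the circle is \emph{fast} if it satisfies a ping-pong condition, and \emph{irreducible} if its crossing graph is connected. Answering a question of Brin and Zaremsky, Golan showed that an irreducible fast set of $n$ bumps with a common fixed point generates Thompson's group $F_n$. We classify the groups that arise when there is no common fixed point. Two of them are isomorphic if and only if they have the same number of bumps and the same multiset of winding numbers of \emph{cusps}, which are read off from the cyclic order of the bumps' feet. None of them is of type $FP_2$. In particular, the fast ring groups and their commutator subgroups, the finitely generated simple left-orderable groups of Hyde, Lodha and Rivas, are not finitely presented.
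\end{abstract}

\maketitle

\section{Introduction}

Let $S^1=\R/\Z$. A \emph{positive bump} of the circle is an orientation-preserving homeomorphism $b$ whose support is an open arc $(a_b,c_b)\neq S^1$, along which $b$ pushes points counterclockwise. A point $m_b$ of the support determines two \emph{feet},
\[
L_b=(a_b,m_b)\qquad\text{and}\qquad R_b=[b(m_b),c_b).
\]
As in the work of Bleak, Brin, Kassabov, Moore and Zaremsky \cite{BBKMZ}, a finite set $B$ of positive bumps is \emph{fast} if the points $m_b$ can be chosen so that no two feet meet. The cyclic order of the feet is the \emph{dynamical diagram} of $B$. Two bumps \emph{cross} if their feet alternate around the circle, and $B$ is \emph{irreducible} if the graph of crossing pairs is connected.

If the bumps have a common fixed point, we may cut the circle there and obtain a fast set on an interval. For irreducible sets of $n\geq2$ bumps on an interval, it was asked in \cite[Questions 71, 72 and 109]{BBN} whether the groups generated are all isomorphic, and whether they are of type $F_\infty$. The isomorphism question is attributed there to Brin and Zaremsky. After Belk and Stott \cite{BS} had settled the case $n=4$, Golan \cite{Golan} proved that the group is always the $n$-ary Thompson group $F_n$. Thus both answers are positive.

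We study the same two questions when $B$ has no common fixed point, in which case we call $B$ \emph{covering}. The first example is the \emph{$n$-ring}, $n\geq3$, whose feet have the cyclic order
\[
L_1,\ R_n,\ L_2,\ R_1,\ L_3,\ R_2,\ \dots,\ L_n,\ R_{n-1}.
\]
It is the circular version of a chain of bumps \cite{BBKMZ,KKL}, and it generates the \emph{fast $n$-ring group}. Hyde, Lodha and Rivas \cite{HLR} proved that the commutator subgroup of this group is finitely generated, simple and left-orderable. Finitely presented simple left-orderable groups were later obtained by a different construction \cite{HL}. As far as we know, it was not known whether the ring groups or their commutator subgroups are finitely presented, nor which covering sets generate isomorphic groups.

The classification involves an invariant that does not occur on the interval. A \emph{cusp} of $B$ is a cyclic sequence $b_1,\dots,b_r$ of distinct bumps such that, for each $i$, the foot immediately after $L_{b_{i+1}}$ is $R_{b_i}$. Let $p_i$ be the right endpoint of $L_{b_i}$. The counterclockwise arcs from $p_i$ to $p_{i+1}$ together go around the circle some number $k\geq1$ of times, and we call $k$ the \emph{winding number} of the cusp. Let $\kappa(B)$ be the multiset of winding numbers of all the cusps. For example, the $n$-ring has $\kappa=\{1\}$.

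\begin{mainthm}
Let $B$ and $B'$ be irreducible covering fast sets of positive bumps on the circle.
\begin{enumerate}
\item The groups $\langle B\rangle$ and $\langle B'\rangle$ are isomorphic if and only if $|B|=|B'|$ and $\kappa(B)=\kappa(B')$.
\item The space $H_2(\langle B\rangle;\Q)$ is infinite-dimensional. No subgroup of $\langle B\rangle$ containing the commutator subgroup is of type $FP_2$.
\end{enumerate}
\end{mainthm}

Together with \cite{Golan}, this classifies the groups generated by all irreducible fast sets on the circle. Both of the questions above have negative answers for covering sets. There are at least $n-2$ isomorphism classes with $n$ bumps, and every finite multiset of positive integers occurs as $\kappa(B)$ once $n$ is large (Proposition~\ref{prop:examples}). Part (2) has the following special case.

\begin{corollary}
For every $n\geq3$, neither the fast $n$-ring group nor its simple commutator subgroup is finitely presented.
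\end{corollary}

The plan of the proof comes from \cite{Golan}: encode the dynamical diagram by a directed $2$-complex, and simplify the complex by the moves of Guba and Sapir \cite{GS06}. On the circle the complex has fundamental group $\Z$, and there is no rightmost bump with which to start an induction. We therefore proceed differently in two respects. First, we use crossings to produce an edge whose cell can be rewritten at will. Second, we store in that cell a relation which makes all the letters invertible. The remaining cells can then be manipulated like relators of a group presentation, and any two complexes with the same invariants can be matched. The use of a redundant relation goes back to Markov \cite{Markov}, and the invertibility argument is familiar from Adjan's theory of special monoids \cite{Adjan}.

That $\kappa$ is an invariant follows from Rubin's theorem, since cusps correspond to orbits of points with one-way germs. Part (2) comes from an infinite family of orbits of pairs of points, as for permutational wreath products \cite{Cornulier}.

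\subsection*{Organization of the paper}
Section~\ref{sec:prelim} sets up graded complexes, their groups and their moves. Section~\ref{sec:complex} identifies $\langle B\rangle$ with the group of a graded complex. Section~\ref{sec:hub} reduces that complex to a \emph{hub complex}, and Section~\ref{sec:unique} proves that hub complexes with the same invariants are equivalent. The Main Theorem is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded complexes}

We need directed $2$-complexes with an action of $\Z$ that is free on edges but possibly not on vertices. We describe them through their quotients.

\begin{definition}[Graded complex]
A \emph{graded complex} $K$ consists of the following data.
\begin{enumerate}
\item A finite connected directed graph, with an integer $k_p\geq0$ at each vertex $p$. If $k_p>0$, then $p$ is a \emph{cusp} and carries an invertible formal loop $\delta_p$. Otherwise $p$ is \emph{ordinary} and we put $\delta_p=1$.
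\item A \emph{degree} $\omega(e)\in\Z$ for each edge. We put $\omega(\delta_p)=-k_p$.
\item For each edge $e$, a \emph{cell} $e\to W_e$, where $W_e$ is a path parallel to $e$.
\end{enumerate}
Here a \emph{path} is a composable word in the edges and the $\delta_p^{\pm1}$ that contains at least one edge. Two paths are \emph{parallel} if they have the same endpoints and the same degree. The \emph{letters} of a path are its edges, and the \emph{level} of a letter is the degree of the part of the path preceding it.
\end{definition}

To \emph{expand} a letter $e$ is to replace it by $W_e$. Paths related by expansions and their inverses are \emph{homotopic}, written $\simeq$. They are homotopic \emph{without $e$} if the cell of $e$ is not needed. We call $K$ \emph{group-like} if paths with any prescribed endpoints and degree exist, and any two parallel paths are homotopic.

The \emph{cover} $\widetilde K$ has vertices $(p,i)$, $i\in\Z/k_p\Z$, and edges $(e,i)$, $i\in\Z$. If $e$ goes from $p$ to $q$, then $(e,i)$ goes from $(p,i)$ to $(q,i+\omega(e))$. A path of $K$ lifts to an edge path of $\widetilde K$, the powers of $\delta_p$ recording the jumps in level at cusps. The cells lift as well, and $\Z$ acts by shifting levels. Conversely, consider a connected complex with one cell for each edge, and a $\Z$-action that is free on edges and has finitely many orbits. Choosing orbit representatives exhibits it as such a cover.

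Sending $e$ to the first letter of $W_e$ defines a self-map of the set of edges leaving a vertex $p$. Last letters similarly act on the edges entering $p$.

\begin{definition}[Unique roots]
The complex $K$ has \emph{unique roots} if, at each vertex $p$, each of these two maps has exactly one cycle, and the following holds. Expanding first letters once around the first cycle produces the initial factor $\delta_p$, and expanding last letters once around the second produces the final factor $\delta_p$.
\end{definition}

This property survives if a letter of $W_e$ other than $e$ is expanded. Indeed, such an expansion can only shorten a cycle, without changing its total factor.

\subsection{Periodic diagram groups and moves}

A \emph{realization} of $K$ assigns to each edge a nondegenerate compact interval $|e|$, and to each cell an increasing homeomorphism from $|e|$ to the concatenation $|W_e|$. A closed path $\gamma$ of degree $1$ lifts to a bi-infinite $\Z$-invariant path in $\widetilde K$. Concatenating its intervals gives a line on which $\Z$ acts by translations. Expanding one $\Z$-orbit of letters gives an equivariant homeomorphism onto the line of another such path.

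\begin{definition}[Periodic diagram group]
The group $\A(K,\gamma)$ consists of the homeomorphisms of the line of $\gamma$ that are composites of such homeomorphisms and their inverses.
\end{definition}

This is a graded version of the annular diagram groups of \cite{GS97}. Repeated expansion cuts the line into nested intervals called \emph{tiles}. Each tile has a \emph{label} $(e,i)$ and a chart onto $|e|$. Any two periodic subdivisions into tiles have a common refinement. Hence every element of $\A(K,\gamma)$ is given by a pair $(T,T')$ of periodic subdivisions with the same sequence of labels, corresponding tiles being matched by their charts.

\begin{lemma}[Faithfulness]\label{lem:faithful}
Suppose that every $W_e$ has at least two letters. If $g\in\A(K,\gamma)$ agrees on some tile with the translation by $m\in\Z$, then $m=0$. A pair $(T,T')$ gives the identity only if $T=T'$. Consequently, the isomorphism type of $\A(K,\gamma)$ is independent of the realization.
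\end{lemma}

\begin{proof}
A tile is strictly larger than the tiles into which it is cut, so an interval occurs as a tile at most once and has a single label. We may assume that the tile $I$ in question belongs to $T$. Then $g(I)=I+m$ carries both the label of $I$ and that label shifted by $m$, so $m=0$. If $g$ is the identity, then $T'=g(T)=T$. Finally, pairs of subdivisions are multiplied by a rule that does not involve the realization.
\end{proof}

We use the moves of \cite[Theorem 4.1]{GS06} in the following form.
\begin{itemize}
\item[(M1)] Given a path $w$, adjoin a parallel edge $x$ with cell $x\to w$.
\item[(M1)$^{-1}$] If $x$ does not occur in $W_x$, substitute $W_x$ for $x$ everywhere and delete $x$.
\item[(M2)] Replace $W_e$ by a path homotopic to it without $e$.
\end{itemize}
Complexes related by these moves are \emph{GS-equivalent}. The moves preserve the vertices, the numbers $k_p$, and the property of being group-like.

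\begin{lemma}[Invariance]\label{lem:moves}
Let $K^*$ be GS-equivalent to $K$. Given a realization of $K$ and a closed path $\gamma$ of degree $1$, there are a realization of $K^*$ and a closed path $\gamma^*$ of degree $1$ with $\A(K,\gamma)\cong\A(K^*,\gamma^*)$.
\end{lemma}

\begin{proof}
For (M2), realize the new cell by the old one followed by the homotopy. Each of the two cells is then a composite of the other with the remaining cells and their inverses, so the group is unchanged. For (M1), take $|x|=|w|$. Substituting $w$ for $x$ converts a composite over $K^*$ into the same homeomorphism over $K$. A move (M1)$^{-1}$ consists of moves (M2), the expansion of $x$ in $\gamma$, and the reverse of (M1).
\end{proof}

\subsection{Families of relators}

Let $F$ be a free group of rank $r+1$ with an epimorphism $\omega\colon F\to\Z$. A \emph{family} is a finite indexed collection of elements of $\ker\omega$. A \emph{transvection} multiplies one member by an element of the normal closure of the others. A \emph{stabilization} adds a free generator of degree $0$ to $F$, and adds the same element to the family.

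A family is \emph{standard} if some $r$ of its members, after being replaced by conjugates or inverses, form part of a basis of $F$. It is \emph{tame} if stabilizations followed by transvections make it standard. Tameness is unaffected by conjugating members, by transvections, and by stabilizations and their inverses.

\begin{lemma}\label{lem:families}
Two standard families in $F$ with the same index set, of size greater than $r$, are related by transvections.
\end{lemma}

\begin{proof}
The $r$ distinguished members normally generate $\ker\omega$, so transvections make the other members trivial. We can replace a trivial member by a conjugate of another member or of its inverse, and then erase the latter. Thus members can be permuted, conjugated and inverted.

It remains to compare two bases $(t,a_1,\dots,a_r)$ and $(t',a_1',\dots,a_r')$ with $t,t'$ of degree $1$ and the other elements of degree $0$. The automorphism taking one to the other preserves $\omega$. On the abelianization it is therefore a product of the maps
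\[
a_i\mapsto a_i^{-1},\qquad a_i\leftrightarrow a_j,\qquad a_i\mapsto a_ia_j,\qquad t\mapsto ta_i
\]
and their inverses. By Magnus's theorem \cite{Magnus}, the automorphisms acting trivially on the abelianization are generated by the maps $x\mapsto y^{-1}xy$ and $x\mapsto x[y,y']$, where $x,y,y'$ are distinct basis elements. So the two bases are connected by these substitutions and their inverses. Each substitution changes the list of the $a_i$, if at all, by a permutation, inversion, conjugation or transvection.
\end{proof}

For a group-like graded complex, let $F(K)$ be the fundamental group of its graph with the loops $\delta_p$ of the cusps added. The degree is an epimorphism $F(K)\to\Z$. The \emph{relator} of a cell is the loop $e^{-1}W_e$, defined up to conjugacy. The moves act on the family of relators by stabilizations, their inverses, and transvections.

\section{The complex of a fast set on the circle}\label{sec:complex}

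Fix an irreducible covering fast set $B$ of $n$ bumps. Two crossing bumps have a common fixed point, so $n\geq3$.

\subsection{The complex $K(B)$}

Let $\tilde b$ be the lift of $b\in B$ to $\R$ that has fixed points. It is the product of the integer translates of one bump of $\R$, and we call these translates \emph{lifted bumps}. For a lifted bump $b$, let $\Gamma_b$ be the word formed by the lifted feet between $L_b$ and $R_b$. It is non-empty because every bump is crossed. Put $G=\langle\tilde b:b\in B\rangle$.

\begin{lemma}\label{lem:model}
The projection $G\to\langle B\rangle$ is an isomorphism, and this group depends only on the dynamical diagram.
\end{lemma}

\begin{proof}
Cut $\R$ into the closures of the feet and the closed, possibly degenerate, spaces between consecutive feet. Through $b$, the foot $L_b$ is subdivided into copies of itself and of all the pieces between $L_b$ and $R_b$. Through $b^{-1}$, the foot $R_b$ is subdivided similarly. Iterating gives tiles as before, the spaces never being subdivided.

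The element $\tilde b$ is given by two subdivisions, in which only the lifts of $L_b$, respectively of $R_b$, are cut. Hence a word in the generators is given by a pair of subdivisions computed from the diagram alone. Apply the proof of Lemma~\ref{lem:faithful} to the tiles labelled by feet. It shows that the word acts as an integer translation only if the two subdivisions coincide, and then it acts trivially.
\end{proof}

From now on we use the model in which the feet have length $1/(2n)$ and fill the line, and $b$ is affine from $L_b$ onto $L_b\Gamma_b$ and from $\Gamma_bR_b$ onto $R_b$. We identify $G$ with $\langle B\rangle$. A \emph{junction} is the common endpoint of two consecutive feet.

The following is the periodic version of the complex of \cite{BS,Golan}. The edges of $\widetilde K(B)$ are the lifted feet. Its vertices are the junctions, where for each lifted bump $b$ the junction after $L_b$ is identified with the junction before $R_b$. Its cells are
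\[
L_b\to L_b\Gamma_b,\qquad R_b\to\Gamma_bR_b,
\]
realized by $b$ and $b^{-1}$. Let $K(B)$ be the corresponding graded complex, and let $\gamma$ be the closed path going once around the circle. Then $G\leq\A(K(B),\gamma)$.

The diameters of nested tiles tend to $0$. By induction on depth, the inverse of the chart of a tile is the restriction of an element of $G$ to the foot that labels it. It is also the restriction of a product of lifted bumps. We call the endpoints of tiles \emph{nodes}. Each node is labelled by a vertex of $\widetilde K(B)$. Two nodes have the same label exactly when they lie in the same $G$-orbit, and exactly when they are related by a product of lifted bumps.

\begin{lemma}[Structure of the complex]\label{lem:structure}
\leavevmode
\begin{enumerate}
\item $K(B)$ has $n$ ordinary vertices. Each contains exactly one point $a_b$ and exactly one point $c_{b'}$. Its cusps correspond to the cusps of $B$, and $k_p$ is the winding number.
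\item $K(B)$ has unique roots.
\item Every edge occurs in an iterated expansion of every edge.
\item $F(K(B))$ has a basis $t,\ell_b$ $(b\in B)$ such that the relators of both cells of $b$ are conjugate to $\ell_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the circle, draw an arrow from the junction before $R_b$ to the junction after $L_b$. Each junction has at most one incoming and one outgoing arrow, so the arrows form chains and cycles. A chain starts after a right foot and ends before a left foot. The cycles are the cusps of $B$, and going once around one displaces a lifted junction by $-k$. This gives (1).

The first-letter map follows the arrows and fixes the left feet. The last-letter map follows them backwards and fixes the right feet. This gives (2).

If a foot of $b$ occurs in an expansion, then all the letters of $\Gamma_b$ occur in a further one. These include a foot of each bump crossing $b$. By irreducibility we obtain a foot of every bump, and hence every $\Gamma_b$. Since $B$ is covering, every foot lies in some $\Gamma_b$. This gives (3).

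For (4), attach the arrows to the circle as additional edges. The fundamental group is free on the circle and on the $n$ loops formed by $\Gamma_b$ and the arrow of $b$. Contracting each chain of arrows to a point, and each cycle of arrows to a single loop, gives the graph defining $F(K(B))$.
\end{proof}

By (3), every tile contains a $G$-image of every foot of the circle. Hence $G$ acts minimally on $S^1$.

\subsection{Elements of small support}

For an open arc $I$, let $G_I$ be the subgroup of elements supported in $I$.

\begin{proposition}\label{prop:local}
For every open arc $I$, the group $G_I$ fixes no point of $I$.
\end{proposition}

\begin{proof}
Call an open arc with distinct endpoints \emph{mobile} if it has this property. Supports of bumps are mobile, and so are their $G$-images. Say that two arcs cross if their endpoints are distinct and alternate.

\emph{Crossing mobile arcs have a mobile intersection.} Let the arcs be $I=(a,c)$ and $J=(a',c')$ with $a<a'<c<c'$, and let $s\in(a',c)$. Choose $g\in G_I$ with $g(a')>s$ and $h\in G_J$ with $h(c)<s$. Then $ghg^{-1}h^{-1}$ is supported in $(a',c)$, and it sends $s$ to $g(s)>s$.

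Now fix a point $s$ and a mobile arc containing it. The mobile subarcs containing $s$, which we call \emph{members}, are closed under finite intersections. Let $\sigma$ be the closure of the intersection of all members. It suffices to show that $\sigma=\{s\}$. Suppose instead that $\sigma$ has non-empty interior $\sigma^\circ$.

\emph{A mobile arc $M$ with an endpoint $m\in\sigma^\circ$ has its other endpoint in $\sigma$.} Otherwise $M$ crosses some member $(\alpha,\beta)$. By symmetry, assume that $M$ starts at $m$ and contains $\beta$. If $s>m$, then $(m,\beta)$ is a member. If $s\leq m$, choose $h\in G_M$ with $h(\beta)\in\sigma^\circ$; then $(\alpha,h(\beta))$ is a member. Both cases contradict the definition of $\sigma$.

The $G$-images of the supports of the bumps have a connected crossing graph. Indeed, this holds for the supports themselves, and each generator preserves one of them. By minimality, the endpoints of these images are dense. So one image has an endpoint in $\sigma^\circ$, and hence both endpoints in $\sigma$. Any image crossing it has an endpoint in $\sigma^\circ$ too. By connectedness all the endpoints lie in $\sigma$, contradicting their density.
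\end{proof}

It follows that $G_I$ acts minimally on $I$, since a boundary point of a closed invariant subset could be moved into the complement. By Lemma~\ref{lem:faithful}, if an element of $G$ fixes an arc of the circle pointwise, then on the line it fixes the lifts of that arc. So the same argument shows that $G$ acts minimally on $\R$.

Let $\D$ be the group of compactly supported homeomorphisms of $\R$ given by pairs of subdivisions, each obtained by finitely many expansions, with the same labels. It contains the lifted bumps. If $h\in\D$ is supported in an interval of length less than $1$, write $h^\natural$ for the product of its integer translates, and call $h$ \emph{good} if $h^\natural\in G$. By Proposition~\ref{prop:local}, the good elements supported in an open interval have no common fixed point in it.

\begin{proposition}\label{prop:grouplike}
The complex $K(B)$ is group-like.
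\end{proposition}

\begin{proof}
For nodes $s<t$, the interval $[s,t]$ spells a path in $\widetilde K(B)$. It is well defined up to homotopy, and its homotopy class is preserved by $\D$. Nodes with a given label are dense in $\R$, so any two vertices of $\widetilde K(B)$ are joined by a path. Every path is homotopic to one of the form $[s,t]$, because intervals can be moved by $\D$ so as to be placed end to end.

It remains to compare $[s,t]$ and $[s',t']$ when corresponding endpoints have equal labels. We may assume that $s=s'$. Choose $h\in\D$ with $h(t)=t'$. There is $\varphi\in\D$, supported to the left of both $t$ and $t'$, that moves the support of $h$ to the right of $s$. Then $\varphi h\varphi^{-1}$ maps $[s,t]$ onto $[s,t']$.
\end{proof}

\subsection{The representation theorem}

We use the theorem of Belk and Stott \cite[Theorem 3.7]{BS} in the following form. Let $S$ be a finite fast set on $\R$ in which every bump is crossed. Consider the semigroup presentation whose letters are the feet of $S$ and whose rules are $L_b\to L_b\Gamma_b$ and $R_b\to\Gamma_bR_b$, with $\Gamma_b$ computed in $S$. Take the sequence of all the feet as the base word. Then there is an isomorphism from $\langle S\rangle$ onto the diagram group, sending $b$ to the diagram that expands $L_b$ and contracts $\Gamma_bR_b$.

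It follows that \emph{$\D$ is generated by the lifted bumps}. Indeed, $h\in\D$ uses the cells of a finite set $S$ of lifted bumps, and we may enlarge $S$ so that each member is crossed by another. Erasing the letters that are not feet of $S$ turns $h$ into a diagram as above. Hence, for some $h'\in\langle S\rangle$, the two subdivisions giving $h'^{-1}h$ agree after erasure. The erased letters are never expanded, so $h=h'$.

\begin{theorem}[Representation]\label{thm:rep}
We have $G=\A(K(B),\gamma)$.
\end{theorem}

\begin{proof}
An element of $\A(K(B),\gamma)$ agrees on some tile with an element of $G$. After dividing by the latter, it has the form $h^\natural$, where $h\in\D$ is supported in an interval $[s,t]$ of length less than $1$. We must show that $h$ is good.

Observe that if $f$ and $f'$ are good and are supported in intervals $J$ and $J'$ with $|J|+|J'|<1$, then $f'ff'^{-1}$ is good. This is because $f'$ agrees on $J$ either with the identity or with $f'^\natural$.

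Choose $\eta>0$ so that $t-s$ and the lengths of the supports of the bumps are less than $1-4\eta$. Write $h$ as a word in lifted bumps supported in $[s-N\eta,t+N\eta]$. For $j=N,N-1,\dots,1$ in turn, apply a good element supported in $(t+(j-1)\eta,\,t+(j+1)\eta)$ that moves $t+(j+\frac12)\eta$ below $t+(j-\frac12)\eta$. After step $j$, the composite is the identity to the left of $t+(j-1)\eta$, and it carries $t+N\eta$ below $t+(j-\frac12)\eta$. Thus it has lengthened no support by more than $\eta/2$. Then do the same to the left of $s$, and let $\varphi$ be the total composite.

By the observation, applied at each step, the $\varphi$-conjugates of our lifted bumps are good. They are all supported in $(s-\eta,t+\eta)$, and $f\mapsto f^\natural$ is a homomorphism on elements supported there. Since $\varphi$ fixes $[s,t]$ pointwise, $h=\varphi h\varphi^{-1}$ is good.
\end{proof}

\section{Reduction to a hub complex}\label{sec:hub}

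\subsection{A spare edge}

\begin{definition}[Spare edge]
An edge $z$ of a group-like complex is \emph{spare} if
\begin{enumerate}
\item any two parallel paths, neither of which is the single letter $z$, are homotopic without $z$;
\item the relators of the cells of the edges other than $z$ form a tame family.
\end{enumerate}
\end{definition}

A spare edge remains spare under moves that do not use its cell, provided that no new edge is defined to be $z$ itself.

Say that $b'$ crosses $b$ \emph{from the right}, and that $b$ crosses $b'$ \emph{from the left}, if $L_b,L_{b'},R_b,R_{b'}$ occur in this cyclic order. The next computation also underlies the two-bump case of \cite{Golan}.

\begin{lemma}[Idempotent loops]\label{lem:idem}
If $b'$ crosses $b$ from the right, then $\Gamma_b\simeq\Gamma_b\Gamma_b$ using only the cells of $L_{b'}$ and $R_b$. If $d'$ crosses $d$ from the left, then $\Gamma_d\simeq\Gamma_d\Gamma_d$ using only the cells of $R_{d'}$ and $L_d$.
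\end{lemma}

\begin{proof}
In the cover, write $\Gamma_b=D_1L_{b'}D_2$ and $\Gamma_{b'}=D_2R_bD_3$. Expanding $L_{b'}$ gives $\Gamma_b\simeq\Gamma_bR_bD_3D_2$. Expanding $R_b$ then gives $\Gamma_b\Gamma_bR_bD_3D_2\simeq\Gamma_b\Gamma_b$. The second statement is symmetric.
\end{proof}

\begin{lemma}\label{lem:choice}
There are distinct bumps $b$ and $d$ such that $b$ is crossed from the right, $d$ is crossed from the left, and $a_b$ and $c_d$ belong to different vertices of $K(B)$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the sets of bumps crossed from the right and from the left. Both are non-empty, and $X\cup Y=B$. By Lemma~\ref{lem:structure}(1), it suffices to find $d\in Y$ with $|X\setminus\{d\}|\geq2$, or $b\in X$ with $|Y\setminus\{b\}|\geq2$. This is clear if $X=Y$, since $n\geq3$. Otherwise, by symmetry, there is $d\in Y\setminus X$. Either $|X|\geq2$, or $X=\{b\}$ and $|Y\setminus\{b\}|=n-1\geq2$.
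\end{proof}

Let $N$ be the sum of $\max_e|\omega(e)|$ and $\max_pk_p$, computed in $K(B)$.

\begin{proposition}\label{prop:spare}
The complex $K(B)$ is GS-equivalent to a complex with unique roots that has the same edges and one further edge $z\colon u\to v$ of degree $0$. Here $u$ and $v$ are distinct ordinary vertices, and:
\begin{enumerate}
\item $z$ is spare;
\item $W_z$ has at least two letters, and begins and ends with $z$;
\item for every $e\neq z$ and all $i,j\in[-N,N]$, the path $W_e$ contains a letter $z$ at level $i$ followed, later, by a letter $z$ at level $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $b,d$ as in Lemma~\ref{lem:choice}. Put $L=L_b$ and $R=R_d$, and let $u$ be the initial vertex of $L$ and $v$ the terminal vertex of $R$. Call the paths of $K(B)$ \emph{old}. Since $b\neq d$, the loops $\Gamma_b$ and $\Gamma_d$ are idempotent by homotopies that use neither the cell of $L$ nor that of $R$.

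\emph{The new edge.} Adjoin edges $\bar L\to L$ and $\bar R\to R$, and use their cells to rewrite the cells of $L$ and $R$ as
\[
L\to\bar L\,\Gamma_b,\qquad R\to\Gamma_d\,\bar R.
\]
Without the cells of $\bar L$ and $\bar R$ we have
\[
L\simeq\bar L\Gamma_b\simeq\bar L\Gamma_b\Gamma_b\simeq L\Gamma_b,
\]
and likewise $R\simeq\Gamma_dR$. Thus all the relations of $K(B)$ hold without these two cells. By Proposition~\ref{prop:grouplike}, we may therefore replace their right-hand sides by arbitrary parallel old paths.

Choose an old path $w=LPR$ of degree $0$, and old paths $w_1,w_2$ such that $ww_1$ is parallel to $L$ and $w_2w$ is parallel to $R$. Rewrite the two cells as $\bar L\to ww_1$ and $\bar R\to w_2w$. Adjoin $z\to w$, rewrite them as $\bar L\to zw_1$ and $\bar R\to w_2z$, and delete $\bar L$ and $\bar R$. Finally, expand the first and last letters of $w$ in the cell of $z$. The only cells that differ from those of $K(B)$ are now
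\[
L\to zw_1\Gamma_b,\qquad R\to\Gamma_dw_2z,\qquad z\to zw_1\Gamma_b\,P\,\Gamma_dw_2z.
\]
This gives (2). The complex has unique roots: $z$ has replaced $L$ as the cycle of first letters at $u$, and $R$ as the cycle of last letters at $v$, and the other cycles are unchanged.

\emph{The edge $z$ is spare.} As above, $L\simeq L\Gamma_b$ and $R\simeq\Gamma_dR$ without $z$. So parallel old paths are homotopic without $z$. If $Q$ is an old path starting at $v$, then $Q\simeq w_1\Gamma_bQ'$ for some old path $Q'$, and hence $zQ\simeq LQ'$. Symmetrically, a letter $z$ preceded by an old path can be removed. Since $u\neq v$, two letters $z$ are never adjacent. Hence every path other than $z$ is homotopic without $z$ to an old path.

At least one cell of each bump is unchanged, and the relator of $L$ contains $z$ exactly once. By Lemma~\ref{lem:structure}(4), the relators other than that of $z$ form a standard family. This proves (1).

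\emph{Levels.} The paths $w_1,w_2$ are still at our disposal. For a large integer $N'$, choose $w_1$ to contain $R$ at each level in $[-N',N']$, and then to do so a second time. Choose $w_2$ likewise for $L$. Expand these letters $R$ in $W_L$, and then these letters $L$ in $W_R$. Each expansion produces a letter $z$. So (3) holds for $L$ and $R$ with the bound $N'-|\omega(R)|$ in place of $N$.

By Lemma~\ref{lem:structure}(3), every other old edge $e$ leads to $L$ or $R$ by expansions. Treat these edges in increasing order of the number of expansions needed, expanding in $W_e$ one letter already treated. Each time, the bound decreases by an amount independent of $N'$. Thus (3) holds if $N'$ is large. These expansions do not use the cell of $z$, and they preserve unique roots.
\end{proof}

\subsection{Hub complexes}

\begin{definition}[Hub complex]\label{def:hub}
A \emph{hub complex} is a group-like graded complex of the following shape.
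\begin{itemize}
\item \textbf{Edges.} There are distinct ordinary vertices $u,v$, an edge $z\colon u\to v$, edges $y_p\colon p\to u$ for $p\neq u$, and edges $x_p\colon v\to p$ for $p\neq v$. All of these have degree $0$. Every other edge goes from $v$ to $u$. The edges from $v$ to $u$, including $y_v$ and $x_u$, are \emph{chords}.
\item \textbf{Blocks.} A \emph{block} is a chord or a path $\pi_p^{(m)}=x_p\delta_p^my_p$ with $p\neq u,v$. For a word $M=B_1\cdots B_r$ in blocks, put $[M]=zB_1zB_2\cdots zB_rz$. The empty word gives $z$.
\item \textbf{Cells.} For each edge $e$ there is a word $M_e$ in blocks, with $M_z$ non-empty, such that the cells are
\begin{align*}
z&\to[M_z],& h&\to y_v[M_h]x_u\quad(h\text{ a chord}),\\
x_p&\to y_v[M_{x_p}]x_p\delta_p,& y_p&\to\delta_py_p[M_{y_p}]x_u\quad(p\neq u,v).
\end{align*}
\end{itemize}
\end{definition}

\begin{theorem}[Reduction]\label{thm:reduction}
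The complex $K(B)$ is GS-equivalent to a hub complex in which $z$ is spare.
\end{theorem}

\begin{proof}
Start from the complex of Proposition~\ref{prop:spare}. We never use the cell of $z$, so $z$ stays spare, and the occurrences of $z$ in condition (3) persist.

\emph{Roots.} For each $p\neq u$, choose an edge $o_p$ on the cycle of first letters at $p$. Expand the first letter of $W_{o_p}$ until it is $o_p$. Symmetrically, for each $q\neq v$, choose $i_q$ on the cycle of last letters at $q$, and expand the last letter of $W_{i_q}$ until it is $i_q$. By unique roots and (3), we can now write
\[
W_{o_p}=\delta_pY_pz\cdots,\qquad W_{i_q}=\cdots zX_q\delta_q,
\]
where $Y_p$ and $X_q$ have degree $0$ and are as short as possible. The path $Y_p$ begins with $o_p$, and $X_q$ ends with $i_q$. Let $Y_u$ and $X_v$ be empty.

\emph{The other edges.} Let $e\neq z$ go from $p$ to $q$. If $p=u$, expand the first letter of $W_e$ until it is $z$. If $p\neq u$ and $e\neq o_p$, expand the first letter until it is $o_p$, and then once more. Treat last letters symmetrically. None of this disturbs the paths $Y_p$ and $X_q$. Now
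\[
W_e=\delta_p^{\,j}\,Y_p\,(z\cdots z)\,X_q\,\delta_q^{\,j'},
\]
where the middle factor may be a single $z$. The prefix and the suffix do occur in this order. If $e=o_p=i_q$, this follows from (3). Otherwise one of them is empty, or was created by expanding an end letter lying outside the other.

\emph{New edges.} Adjoin $y_p\to Y_p$ for $p\neq u$ and $x_q\to X_q$ for $q\neq v$. Adjoin also a chord for each path lying between two consecutive letters $z$ of a middle factor, with that path as its cell. Use these cells to rewrite each $W_e$ above as
\[
\delta_p^{\,j}\,y_p\,[M]\,x_q\,\delta_q^{\,j'},
\]
where $M$ is a word in new chords, and $y_u$ and $x_v$ are understood to be empty. No old edge other than $z$ occurs in these paths, so we can delete all those edges by (M1)$^{-1}$.

Consider the effect of the substitution on the remaining cells. A passage through a vertex $p\neq u,v$ produces a block $\pi_p^{(m)}$ between two letters $z$. Passages through $v$ and $u$ produce the blocks $y_v$ and $x_u$. Since $Y_p$ begins with $o_p$, the cell of $y_p$ begins with $\delta_py_pz$. Likewise the cell of $x_q$ ends with $zx_q\delta_q$. Hence the cells have the required shape.
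\end{proof}

\section{Equivalence of hub complexes}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $K$ and $K'$ be hub complexes in which $z$ is spare. Suppose that they have the same number $n$ of ordinary vertices, and the same multiset of numbers $k_p$ at the cusps. Then $K$ and $K'$ are GS-equivalent.
\end{theorem}

\begin{proof}
\emph{A common graph.} Identify the vertex sets, respecting $u$, $v$ and the $k_p$. There are words in blocks of every degree: take a path $zPz$ of that degree and expand each of its letters other than $z$. So we can adjoin chords of any degree while keeping the shape of a hub complex. Each such move stabilizes the family of relators.

Adjoin enough chords that, in each complex, the relators other than that of $z$ can be made standard by transvections alone. Include chords of degrees $1$ and $-1$. Then adjoin to each complex the missing chords of the other. The two complexes now have the same graph and the same degrees, and hence the same free group $F$.

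If there are $E$ edges, then $F$ has rank $E-n+1$, and the two families have $E-1>E-n$ members. By Lemma~\ref{lem:families}, they are related by a sequence of transvections.

Using $z$ and the $x_p$ with $p\neq u,v$ as a spanning tree, we obtain a basis of $F$. It consists of the chords, the elements $\pi_p=\pi_p^{(0)}$, and, at the cusps, the elements $t_p=x_p\delta_px_p^{-1}$. At ordinary vertices put $t_p=1$. Then $\pi_p^{(m)}=t_p^m\pi_p$ in $F$, and up to conjugacy the relators are
\begin{equation}\label{eq:relators}
M_z,\qquad h^{-1}y_vM_hx_u,\qquad y_vM_{x_p}t_p,\qquad \pi_p^{-1}t_p\pi_pM_{y_p}x_u.
\end{equation}

\emph{Making the blocks invertible.} Let $\mathcal B=\{B_1,\dots,B_s\}$ consist of all chords and all blocks $\pi_p^{(m)}$ with $|m|\leq m_0$. Here $m_0\geq1$ is large enough to cover the cells of both complexes. Put
\[
U_1=B_1,\qquad U_{i+1}=U_iB_{i+1}U_i,\qquad M_0=U_sVU_s,
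\]
where $V$ is a word in chords chosen so that $M_0$ has degree $0$.

In the monoid $\langle\mathcal B\mid M_0=1\rangle$, each $U_i$ is both a prefix and a suffix of $M_0$, and so is invertible. Hence every $B_i$ is invertible. Since $z$ is spare, we can replace its cell by $z\to[M_0]$ in both complexes.

\emph{Rewriting one cell.} Fix $e\neq z$. We claim that $M_e$ can be replaced, by a move (M2), by any word $M'$ over $\mathcal B$ that equals $M_e$ in $F$ modulo the relators of the other cells.

Applied inside a path $[M]$, the cells realize the following relations between words over $\mathcal B$:
\[
1=M_0,\qquad h=y_vM_hx_u,\qquad \pi_p^{(m)}=y_vM_{x_p}\pi_p^{(m+1)},\qquad \pi_p^{(m)}=\pi_p^{(m+1)}M_{y_p}x_u,
\]
where $-m_0\leq m<m_0$. Let $\Pi$ be the monoid presented by these relations, omitting those that come from the cell of $e$. Words equal in $\Pi$ give paths that are homotopic without $e$. Because of the first relation, $\Pi$ is a group.

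Define $\psi\colon F\to\Pi$ by sending the chords and the $\pi_p$ to themselves, and $t_p$ to $\pi_p^{(1)}\pi_p^{-1}$. For each $p$, at least one of the last two sets of relations is present in $\Pi$. So one of the elements
\[
\pi_p^{(m+1)}\bigl(\pi_p^{(m)}\bigr)^{-1},\qquad \bigl(\pi_p^{(m)}\bigr)^{-1}\pi_p^{(m+1)}
\]
is independent of $m$. In either case $\psi(t_p^m\pi_p)=\pi_p^{(m)}$ for $|m|\leq m_0$. Thus $\psi$ sends each word over $\mathcal B$ to itself, and it kills the relators \eqref{eq:relators} of all the cells other than that of $e$. It follows that $M_e=M'$ in $\Pi$, which proves the claim.

\emph{Conclusion.} The blocks in $\mathcal B$ generate $F$. Since they are invertible in $\langle\mathcal B\mid M_0=1\rangle$, every element of $\bar F=F/\langle\!\langle M_0\rangle\!\rangle$ is represented by a positive word over $\mathcal B$.

The relator of $e$ has the form $\alpha_eM_e\beta_e$, with $\alpha_e,\beta_e$ fixed. Therefore the claim lets us carry out any transvection on the images in $\bar F$ of the relators other than that of $z$. Carry out the sequence of transvections found above. Afterwards each word $M_e$ of $K$ equals the corresponding word of $K'$ in $\bar F$. One more application of the claim to each cell makes the words identical.
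\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Equal invariants give isomorphic groups}

Suppose that $|B|=|B'|$ and $\kappa(B)=\kappa(B')$. By Lemma~\ref{lem:structure}(1) and Theorems~\ref{thm:reduction} and~\ref{thm:unique}, the complexes $K(B)$ and $K(B')$ are GS-equivalent to the same hub complex $K$. By Theorem~\ref{thm:rep} and Lemmas~\ref{lem:faithful} and~\ref{lem:moves},
\[
\langle B\rangle\cong\A(K,\gamma_1),\qquad \langle B'\rangle\cong\A(K,\gamma_2)
\]
for closed paths $\gamma_1,\gamma_2$ of degree $1$.

After an expansion, both paths contain $z$. We may then regard them as loops at $u$ starting at level $0$. They are parallel, and hence homotopic. Performing the homotopy in every period gives a homeomorphism that conjugates one group onto the other.

\subsection{The invariants are determined by the group}

\begin{lemma}[Germs]\label{lem:germs}
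Let $s\in\R$, and let $\Lambda$ be the group of germs of $G$ at the image of $s$ in $S^1$.
\begin{enumerate}
\item If $s$ is a node over an ordinary vertex, then $\Lambda$ is not cyclic.
\item If $s$ is a node over a cusp $p$, then $\Lambda$ is infinite cyclic. A generator attracts on one side and repels on the other, and it is represented by an element of $G$ sending $s$ to $s+k_p$.
\item If $s$ is not a node, then $\Lambda$ is trivial, or is generated by a germ that attracts on both sides.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the orbit on the circle contains points $a_b$ and $c_{b'}$. Conjugates of $b$ and $b'$ give one germ that is trivial only on the left and one that is trivial only on the right. These generate $\Z^2$.

In case (2), the nested tiles to the right of $s$ have pairwise distinct labels, and the level drops by $k_p$ each time the cycle of first letters is traversed. On the left the same holds, except that the level rises by $k_p$. Elements of $G$ preserve the labels of small tiles. So an element fixing $s\in\R$ has trivial germ there, and a germ in $\Lambda$ is determined by the integer $g(s)-s$.

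The integers that occur form the stabilizer $k_p\Z$ of the label of $s$. If $g(s)=s+k_p$, then $g-k_p$ lowers the levels of the small tiles at $s$ by $k_p$. It therefore attracts on the right and repels on the left.

In case (3), let $I_1\supset I_2\supset\cdots$ be the tiles containing $s$. Modulo $\Z$, an element fixing $s$ maps $I_i$ affinely onto $I_{i+j}$ for all large $i$ and some fixed $j$. The integer $j$ embeds $\Lambda$ in $\Z$, and the germ attracts on both sides when $j>0$.
\end{proof}

Rubin's theorem \cite{Rubin} concerns groups of homeomorphisms of locally compact Hausdorff spaces without isolated points. Assume that for every open set $U$, the orbit of each point of $U$ under the elements supported in $U$ is somewhere dense. The theorem says that every isomorphism between two such groups is induced by a homeomorphism of the spaces.

Our groups satisfy the hypothesis by Proposition~\ref{prop:local} and the remark after it. So an isomorphism $\langle B\rangle\to\langle B'\rangle$ is induced by a homeomorphism $\varphi$ of the circle, and $\varphi$ preserves the three cases of Lemma~\ref{lem:germs}. Counting orbits of the first kind gives $|B|=|B'|$. The orbits of the second kind give a bijection between the cusps.

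Let $G'$ be the lifted group of $B'$, and lift $\varphi$ to $\tilde\varphi\colon\R\to\R$. Each $\tilde\varphi\tilde b\tilde\varphi^{-1}$ is a lift of an element of $\langle B'\rangle$ and fixes an interval pointwise. By Lemma~\ref{lem:faithful}, it belongs to $G'$. Hence $\tilde\varphi$ conjugates $G$ onto $G'$. By Lemma~\ref{lem:germs}(2), corresponding cusps have equal winding numbers. This proves part (1) of the Main Theorem.

\subsection{Homology}

Fix a lifted bump $b$, write $\tilde b=b^\natural$, and let $O\subset\R$ be the $G$-orbit of $a_b$. For a periodic subdivision $T$, let $\nu_T\in\Z[O]$ be the sum of the left endpoints of the tiles that have the label $L_b$ and are expanded in forming $T$. The sum is finite because only this one lift of the foot is counted.

If $g\in G$ is given by $(T,T')$, put
\[
\xi_g=\nu_{T'}-g\nu_T.
\]
This is unchanged when corresponding tiles are expanded. We have $\xi_{gh}=\xi_g+g\xi_h$, and $\xi_{\tilde b}$ is the negative of the basis element $a_b$.

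For $m\geq0$, define a skew-symmetric bilinear form on $\Z[O]$ by
\[
\beta_m(s,t)=
\begin{cases}
1,&m<t-s<m+1,\\
-1,&m<s-t<m+1,\\
0,&\text{otherwise.}
\end{cases}
\]
It is $G$-invariant because $G$ commutes with integer translations. So the cup product $\theta_m(g,h)=\beta_m(\xi_g,g\xi_h)$ is a $2$-cocycle on $G$.

Given $l\geq0$, choose $g\in G$ that maps $[a_b,c_b]$ into $(c_b+l,\,a_b+l+1)$. This is possible because $G$ acts minimally on $\R$ and, by Proposition~\ref{prop:local}, can shrink $[a_b,c_b]$ towards $a_b$. Then $h=g\tilde bg^{-1}$ commutes with $\tilde b$, both elements fix $a_b$, and
\[
\xi_h=g\xi_{\tilde b}+(1-h)\xi_g.
\]
The functional $\beta_m(a_b,\cdot)$ is invariant under $h$ and $\tilde b$. Therefore
\[
\theta_m(\tilde b,h)-\theta_m(h,\tilde b)=2\beta_m\bigl(a_b,g(a_b)\bigr),
\]
which is $2$ if $m=l$ and $0$ otherwise. The left side is the value of $\theta_m$ on the homology class of the torus defined by $\tilde b$ and $h$. These classes, one for each $l$, are thus linearly independent in $H_2(G;\Q)$.

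In particular, $G$ is not of type $FP_2$. If a subgroup containing the commutator subgroup were of type $FP_2$, then $G$ would be an extension of it by a finitely generated abelian group, and so would be of type $FP_2$ too. This completes the proof of the Main Theorem. \qed

\subsection{Realizing the invariants}

\begin{proposition}\label{prop:examples}
For $n\geq3$, irreducible covering fast sets of $n$ bumps generate at least $n-2$ non-isomorphic groups. Every finite multiset of positive integers is $\kappa(B)$ for such a set, for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Every cyclic order of feet that we construct is realized by the affine model of Section~\ref{sec:complex}. For $1\leq k\leq n-2$, let $B_{n,k}$ have $L_i$ in position $2i$ and $R_i$ in position $2i+2k+1$, modulo $2n$. Consecutive bumps cross, and the supports cover the circle. The foot after $L_{i+k}$ is $R_i$. So there are $\gcd(n,k)$ cusps, each of winding number $k/\gcd(n,k)$. The winding numbers sum to $k$, which proves the first statement.

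The set $B_{2k+1,k}$ has a single cusp, of winding number $k$. Draw it with its $2k+1$ pairs of adjacent feet $L_{i+k}R_i$ very short and equally spaced. Superpose several such diagrams, rotated generically so that no pair is separated. Any two of the diagrams contain crossing bumps, and the cusps of the union are those of its parts. This realizes every non-empty multiset for some $n$.

Finally, insert the feet of a new bump at two junctions of an irreducible covering diagram. The new bump crosses an old one, by irreducibility. In terms of the arrows in Lemma~\ref{lem:structure}, the insertion cuts the two chains or cycles containing the junctions, and joins a piece of one to a piece of the other.

If the junctions lie on different chains, $\kappa$ is unchanged, so $n$ can be increased at will. If one lies on a chain and the other on a cycle, that cusp disappears and no new one is created. Applied to $B_{3,1}$, this realizes the empty multiset.
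\end{proof}

\begin{remark}[Further questions]
We have not determined exactly which multisets occur for a given $n$. We have also not treated reducible sets, which on the circle include pairs of bumps that generate free groups.
\end{remark}

\end{document}
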